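\documentclass[british]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}[1]{R\llbracket #1\rrbracket}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Direct Proof of the Virtual Surjection Theorem for Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen and Shusterman showed that a closed subgroup of a product of profinite $\FP_k$ groups, $k\ge2$, is $\FP_k$ as soon as its projections to all $k$-tuples of factors are open. We give a short proof, which filters a tensor product of resolutions and uses neither fibre products nor induction on the number of factors. The same filtration, with two factors, gives their $n$-$(n+1)$-$(n+2)$ Theorem, with the same numerical bound and for arbitrary modules.
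\end{abstract}

\section{Introduction}

Finiteness properties are easily lost in passing from a direct product to a subgroup. In the classical examples of Stallings and Bieri, a product of $k+1$ free groups contains a subgroup that is $\FP_k$ but not $\FP_{k+1}$. This subgroup maps onto every product of $k$ of the factors, and the Virtual Surjection Conjecture predicted that this feature alone accounts for property $\FP_k$.

We are concerned with the profinite form of this question. Fix a commutative profinite ring $R$. For a profinite group $G$, a profinite $\ra G$-module $K$ is \emph{of type $\FP_k$} if it has a projective resolution whose terms of degree at most $k$ are finitely generated, and \emph{of type $\FP_\infty$} if this holds for all $k$. The group $G$ is said to have these properties when the trivial module $R$ does.

For a pro-$p$ group, property $\FP_k$ amounts to the finiteness of some cohomology groups. In general one needs bounds that are uniform over all simple modules. Following Cohen and Shusterman \cite{CS26a}, put
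\[
\tau_j(G;K)=\sup_{M\text{ simple}}\frac{\log|\Ext^j_{\ra G}(K,M)|}{\log|M|},\qquad \tau_j(G)=\tau_j(G;R).
\]
(They use $\mathrm{Tor}$, which gives the same numbers by Pontryagin duality.) Then $K$ is $\FP_k$ exactly when $\tau_0(G;K),\dots,\tau_k(G;K)$ are finite. This criterion is \cite[Theorem 1.1]{CS26a}, and builds on work of Lubotzky \cite{Lub01} and of Corob Cook and Vannacci \cite{CV21}.

\subsection{Main results}

We give new proofs of the two main theorems of \cite{CS26a}, over every coefficient ring $R$.

\begin{thm}[Virtual Surjection Theorem]\label{thm:VS}
Suppose that $2\le k\le n$ and that $G_1,\dots,G_n$ are profinite groups of type $\FP_k$. If a closed subgroup $P\le G_1\times\dots\times G_n$ has open image in every product of $k$ of the factors, then $P$ is of type $\FP_k$.
\end{thm}

\begin{thm}[The $n$-$(n+1)$-$(n+2)$ Theorem]\label{thm:fibre}
For $i=1,2$, let $G_i\to Q$ be an epimorphism of profinite groups with kernel $N_i$, and let $P=G_1\times_QG_2$. For every profinite $\ra Q$-module $K$ and every $k\ge0$,
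\[
\tau_k(P;K)\le\tau_k(G_1;K)+\sum_{a=1}^{k}\bigl(\tau_a(G_2;K)+\tau_{a+1}(Q;K)\bigr)\,\tau_{k-a}(N_1).
\]
Hence, for $0\le n\le\infty$, if $N_1$ is $\FP_{n-1}$ and $K$ is $\FP_n$ over $G_1$ and $G_2$ and $\FP_{n+1}$ over $Q$, then $K$ is $\FP_n$ over $P$. The case $K=R$ is the usual statement about groups.
\end{thm}

For discrete groups, virtual surjection to pairs was treated by Bridson, Howie, Miller and Short \cite{BHMS}. Kuckuck \cite{Kuc14} reduced the general case to fibre products, and Kochloukova and Lima \cite{KL18} did the same homologically. The discrete Virtual Surjection Conjecture was then proved by Cohen and Shusterman \cite{CS26b} using Wall resolutions, and again by Kuckuck \cite{Kuc26} using $\Sigma$-invariants. The pro-$p$ case is due to Kochloukova and Mendon\c{c}a \cite{KM}. All these results on virtual surjection pass through a theorem on fibre products.

So does the proof in \cite{CS26a}, the only earlier one we know for general profinite groups. There, Theorem \ref{thm:fibre} is obtained by following differentials in two spectral sequences, after decomposing the simple modules of a direct product as tensor products. Theorem \ref{thm:VS} is then deduced by Kuckuck's double induction on $k$ and $n$, applied to a strengthened statement.

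We replace all of these steps by one observation. Assume that $P$ maps onto each $G_i$, and let $Q_i=G_i/(P\cap G_i)$, a virtually nilpotent group. Take free resolutions $F^i$ for $G_i$ and $E^i$ for $Q_i$. As far as simple $P$-modules can tell, $F^i$ is an extension of $E^i$ by a complex $C^i$ that \emph{vanishes in degree zero} (Proposition \ref{prop:key}). The resolution $F^1\otimes\dots\otimes F^n$ for $P$ is therefore assembled from the pieces
\[
\bigotimes_{i\in J}C^i\otimes\bigotimes_{i\notin J}E^i,\qquad J\subseteq\{1,\dots,n\}.
\]
If $|J|>k$, the piece is zero in degrees up to $k$. If $|J|\le k$, then in these degrees its first factor is finitely generated over $P$, by virtual surjection, and its second factor contributes only the cohomology of a virtually nilpotent group.

The numerical criterion and the facts about nilpotent groups are shared with \cite{CS26a}. They are not new, but we prove them, so that only textbook results are quoted. Lemma \ref{lem:split} takes the place of the distinction made in \cite[\S8]{CS26a} between simple modules on which a kernel acts trivially and those on which it does not. The count of degrees in a tensor product is the one behind Meinert's inequality (see \cite[Lemma 9.1]{Geh98}), which Kuckuck \cite{Kuc14,Kuc26} applied to discrete fibre products.

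\subsection{Organisation}

Section \ref{sec:criterion} recalls the numerical criterion, Section \ref{sec:resolutions} constructs the complex $C$, and Section \ref{sec:nilpotent} deals with nilpotent groups. Theorem \ref{thm:fibre} is proved in Section \ref{sec:fibre} and Theorem \ref{thm:VS} in Section \ref{sec:VS}. The last two sections are independent of each other.

\paragraph{Conventions.}
Groups are profinite, subgroups are closed and maps are continuous. A $G$-module is a left $\ra G$-module, profinite unless it is called discrete; simple modules are finite. We write $\Hom_G$ and $\Ext_G$ for the functors over $\ra G$, whose second argument is always discrete, so that $\Ext^j_G(R,M)=H^j(G,M)$. The symbol $\otimes$ is the completed tensor product over $R$. Complexes live in nonnegative degrees. For an abelian group $X$ we put $\ell(X)=\log|X|\in[0,\infty]$, and we agree that $0\cdot\infty=0$. Property $\FP_{-1}$ is vacuous.

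\section{The Numerical Criterion}\label{sec:criterion}

For every discrete $G$-module $W$ we have
\begin{equation}\label{eq:tau}
\ell\bigl(\Ext^j_G(K,W)\bigr)\le\tau_j(G;K)\,\ell(W).
\end{equation}
For finite $W$, use induction on the length. For infinite $W$, only the case $\tau_j(G;K)=0$ has content, and it follows by writing $W$ as the union of its finite submodules.

\begin{thm}[\cite{CV21,CS26a}]\label{thm:criterion}
For a $G$-module $K$ and an integer $k\ge0$, the following are equivalent:
\begin{enumerate}
\item $K$ is $\FP_k$;
\item $\tau_j(G;K)<\infty$ for all $j\le k$;
\item $K$ has a free resolution of finite rank in degrees up to $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (1). If the $j$th term of a projective resolution has $d$ generators, then $\Ext^j_G(K,M)$ is a subquotient of $M^d$. So (1) implies (2).

Assume (2), and choose an integer $d\ge\tau_0(G;K)$. We claim that $K$ has $d$ generators. The bound on $\tau_0$ passes to quotients of $K$, so by compactness of $K^d$ we may assume that $K$ is finite. It is then a module over a finite quotient ring $A$ of $\ra G$, and by Nakayama's lemma we may factor out the radical and assume that $A$ is semisimple. The inequalities
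\[
|\Hom_A(K,M)|\le|M|^d=|\Hom_A(A^d,M)|
\]
say that each simple $A$-module $M$ occurs in $A^d$ at least as often as in $K$. So $K$ is a quotient of $A^d$, as claimed.

The kernel $K'$ of a surjection $\ra G^d\to K$ satisfies $\tau_j(G;K')\le d+\tau_{j+1}(G;K)$, by the long exact sequence. Thus (3) follows by induction on $k$.
\end{proof}

\section{Comparing Resolutions}\label{sec:resolutions}

\subsection{Some Homological Algebra}

We use the following standard facts; see \cite[Chapters 5--7]{RZ10} for the profinite background.
\begin{itemize}
\item[(H1)] A free $G$-module is free over every subgroup of $G$. Finiteness of the rank is preserved if the subgroup is open.
\item[(H2)] If $A\to R$ and $F\to K$ are free resolutions over $G_1$ and $G_2$, then $A\otimes F\to K$ is a free resolution over $G_1\times G_2$. (It is exact because $A$ is homotopy equivalent to $R$ as a complex of $R$-modules.)
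\item[(H3)] If $L\trianglelefteq P$ acts trivially on $X$, then $\Hom_P(X\otimes Y,M)=\Hom_{P/L}(X,\Hom_L(Y,M))$.
\item[(H4)] The quantity $\ell(H^j(-))$ is subadditive in short exact sequences of complexes. For a first quadrant double complex $X$, with horizontal and vertical cohomology $H_{\mathrm h}$ and $H_{\mathrm v}$,
\[
\ell\bigl(H^j(\operatorname{Tot}X)\bigr)\le\sum_{a+b=j}\ell\bigl(H^a_{\mathrm h}H^b_{\mathrm v}(X)\bigr)\le\sum_{a+b=j}\ell\bigl(H^b(X^{a,\bullet})\bigr).
\]
\end{itemize}

\subsection{Reduction Modulo the Radical}

\begin{notation}
Let $N\trianglelefteq G$ and $Q=G/N$. Let $I$ be the augmentation ideal of $\ra N$, and let $\fa\subseteq I$ consist of those elements of $I$ that annihilate every simple $N$-module. Both ideals are invariant under conjugation by $G$. For a $G$-module $X$, write $\bar X=X/\fa X$, where $\fa X$ is the closed span. In particular, $\bar\Lambda=\ra G/\fa\ra G$ is a ring, and $\bar X$ is free over $\bar\Lambda$ whenever $X$ is a free $G$-module.
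\end{notation}

The ideal $\fa$ is invisible to the coefficient modules that matter. Indeed, if $P$ is any group containing $N$ as a normal subgroup, then a simple $P$-module $M$ equals its $N$-socle, since this is a nonzero $P$-submodule. Therefore
\begin{equation}\label{eq:invisible}
\fa M=0.
\end{equation}
What we gain by factoring out $\fa$ is the following.

\begin{lem}\label{lem:split}
Every free $Q$-module is projective over $\bar\Lambda$.
\end{lem}

\begin{proof}
The quotient $I/\fa$ is the inverse limit of the images of $I$ in $\End_R(V)$, as $V$ runs over the finite semisimple $N$-modules. Each image is a two-sided ideal in a finite semisimple ring, namely the image of $\ra N$, so it has an identity element. Hence $I/\fa$ has an identity element $u$. Being unique, $u$ is fixed under conjugation by $G$.

On any $\bar\Lambda$-module $X$, then, $u$ acts as an idempotent $G$-endomorphism with image $IX$. So $X/IX$ is a direct summand of $X$. Every free $Q$-module has the form $X/IX$ with $X$ free over $\bar\Lambda$.
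\end{proof}

\begin{prop}\label{prop:key}
Let $E\to K$ be a free resolution of a $Q$-module $K$. There are a free resolution $F\to K$ over $G$ and an exact sequence of complexes of projective $\bar\Lambda$-modules
\[
0\longrightarrow C\oplus Z\longrightarrow\bar F\longrightarrow E\longrightarrow0,
\]
split in each degree, such that $Z$ is contractible and $C_0=0$. If $K$ is $\FP_k$ over $G$ and $E$ has finite rank in degrees up to $k+1$, then $F$ can be chosen of finite rank in degrees up to $k$.
\end{prop}

\begin{proof}
Take a free resolution $F'\to K$ over $G$ and lift the identity of $K$ to a chain map $F'\to E$. For each $j\ge1$, choose a free $G$-module $Y_j$ and a surjection $\pi_j\colon Y_j\to E_j$. Add to $F'$ the contractible complex $Y_j\xrightarrow{\mathrm{id}}Y_j$, placed in degrees $j$ and $j-1$ and mapped to $E$ by $\pi_j$ and $\partial\pi_j$. We obtain a free resolution $F$, with $F_j=F'_j\oplus Y_j\oplus Y_{j+1}$ (where $Y_0=0$), and a chain map $F\to E$. This map is onto in positive degrees. It is also onto in degree $0$, where its image contains $\partial E_1$ and maps onto $K$. For the assertion about ranks, choose $F'$ by Theorem \ref{thm:criterion} and give $Y_j$ the same rank as $E_j$.

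As $\fa$ annihilates $E$, we get a surjection $\bar F\to E$. By Lemma \ref{lem:split} it splits in each degree, so its kernel $B$ consists of projective $\bar\Lambda$-modules. The map $H_0(\bar F)=K\to H_0(E)$ is an isomorphism and $H_1(E)=0$, so $H_0(B)=0$. Thus $\partial\colon B_1\to B_0$ is onto, and it has a section $s$. Take
\[
Z=(sB_0\to B_0),\qquad C=(\cdots\to B_3\to B_2\to\ker(\partial|_{B_1})\to0).\qedhere
\]
\end{proof}

\section{Nilpotent Groups}\label{sec:nilpotent}

The next lemma is a variant of \cite[Proposition 4.2]{Coo16} and of the results of \cite[\S6]{CS26a}.

\begin{lem}\label{lem:nilpotent}
If $Q$ is virtually nilpotent and $\FP_1$, then every subgroup $H\le Q$ is $\FP_\infty$.
\end{lem}

\begin{proof}
Let $U$ be an open normal nilpotent subgroup of $Q$, of class $c$. It is $\FP_1$ by (H1). Fix an integer $d\ge\tau_1(U)$, and put $h=d+d^2+\dots+d^c+[Q:U]$.

Let $M$ be a simple $H$-module. The ring $R$ acts on $M$ through a finite field $\mathbb F$, of characteristic $p$ say. The Sylow $p$-subgroup $U_p$ is a direct factor of $U$, so $\Hom(U_p,\mathbb F)=H^1(U,\mathbb F)$ has at most $|\mathbb F|^d$ elements. Hence $U_p$ has $d$ generators, and its $t$th lower central factor has $d^t$ generators. It follows that a Sylow $p$-subgroup of $Q$ has a subnormal series with at most $h$ factors, all procyclic. Intersecting, we get such a series for a Sylow $p$-subgroup $S$ of $H$.

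Each cohomology group of a procyclic pro-$p$ group with coefficients in a finite $p$-primary module is a subquotient of that module. Applying the Hochschild--Serre spectral sequence along the series gives $\ell(H^j(S,M))\le(j+1)^h\ell(M)$. Restriction embeds $H^j(H,M)$ in $H^j(S,M)$, and $h$ does not depend on $M$. So $\tau_j(H)\le(j+1)^h$ for all $j$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{The $n$-$(n+1)$-$(n+2)$ Theorem}\label{sec:fibre}

\begin{proof}[Proof of Theorem \ref{thm:fibre}]
We regard $N_1$ and $N_2$ as normal subgroups of $P$, with quotients $G_2$ and $G_1$ respectively. Let $A\to R$ be a free resolution over $G_1$. Apply Proposition \ref{prop:key} to $N_2\trianglelefteq G_2$ and any free resolution $E\to K$ over $Q$.

Let $M$ be a simple $P$-module. By (H1) and (H2), $\Ext_P(K,M)$ is the cohomology of $\Hom_P(A\otimes F,M)$, which equals $\Hom_P(A\otimes\bar F,M)$ by \eqref{eq:invisible}. Since $Z$ is contractible,
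\[
\ell\bigl(\Ext^k_P(K,M)\bigr)\le\ell\bigl(H^k\Hom_P(A\otimes E,M)\bigr)+\ell\bigl(H^k\Hom_P(A\otimes C,M)\bigr).
\]
The complex $A\otimes E$ is a free resolution of $K$ over $G_1\times Q$, hence over its subgroup $P/N_2\cong G_1$. So the first term on the right is $\ell(\Ext^k_{G_1}(K,M^{N_2}))\le\tau_k(G_1;K)\,\ell(M)$.

For the second term, (H3) gives $\Hom_P(A\otimes C,M)=\Hom_{G_2}(C,D)$, where $D=\Hom_{N_1}(A,M)$. As $N_2$ acts trivially on $A$, this is a complex of discrete $G_2$-modules annihilated by $\fa$. The functors $\Hom_{G_2}(C_a,-)$ are exact on such modules, and $C_0=0$. By (H4), the second term is at most
\[
\sum_{a=1}^k\ell\bigl(H^a\Hom_{G_2}(C,W_a)\bigr),\qquad\text{where }W_a=H^{k-a}(D)=H^{k-a}(N_1,M).
\]
Applying $\Hom_{G_2}(-,W_a)$ to the sequence of Proposition \ref{prop:key} yields an exact sequence
\[
\Ext^a_{G_2}(K,W_a)\longrightarrow H^a\Hom_{G_2}(C,W_a)\longrightarrow\Ext^{a+1}_Q(K,W_a^{N_2}).
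\]
By \eqref{eq:tau}, the $a$th summand is therefore at most $\bigl(\tau_a(G_2;K)+\tau_{a+1}(Q;K)\bigr)\tau_{k-a}(N_1)\,\ell(M)$. This proves the inequality, and the rest follows from Theorem \ref{thm:criterion}.
\end{proof}

\section{Virtual Surjection}\label{sec:VS}

For $J\subseteq\{1,\dots,n\}$, let $J'$ be its complement, and let $\pr_J$ be the projection onto $G_J=\prod_{i\in J}G_i$. Given complexes $X^1,\dots,X^n$, write $X^J=\bigotimes_{i\in J}X^i$; for empty $J$ this is $R$ in degree $0$. We begin with a well-known commutator argument \cite{BM09,BHMS}; see also \cite[Lemma 3.3]{Kuc14}.

\begin{lem}\label{lem:commutator}
Let $n\ge2$. If $P\le G_1\times\dots\times G_n$ maps onto every factor and has open image in every product of two factors, then each $G_i/(P\cap G_i)$ is virtually nilpotent.
\end{lem}

\begin{proof}
The subgroup $P\cap G_i$ is normal in $P$, hence in $\pr_i(P)=G_i$. By hypothesis,
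\[
U=\bigcap_{j\ne i}\pr_i(P\cap\ker\pr_j)
\]
is open in $G_i$. Given elements $u_j\in U$, one for each $j\ne i$, lift $u_j$ to an element of $P$ whose $j$th coordinate is trivial. The iterated commutator of the lifts is trivial in every coordinate except the $i$th. So the iterated commutator of the $u_j$ lies in $P\cap G_i$, and $U$ has nilpotent image in $G_i/(P\cap G_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VS}]
The image $P_J=\pr_J(P)$ is open in $G_J$ whenever $|J|\le k$. By (H1), we may replace each $G_i$ by $\pr_i(P)$. Put $N_i=P\cap G_i$ and $Q_i=G_i/N_i$. Taking $N_i$-coinvariants in a resolution shows that $Q_i$ is $\FP_1$, so $\prod_iQ_i$ is $\FP_1$ by (H2). By Lemmas \ref{lem:commutator} and \ref{lem:nilpotent}, all subgroups of $\prod_iQ_i$ are $\FP_\infty$.

In particular, $R$ has a free resolution $E^i$ over $Q_i$ of finite rank in degrees up to $k+1$. Let $F^i$, $C^i$ and $Z^i$ be given by Proposition \ref{prop:key} for $N_i\trianglelefteq G_i$, with $F^i$ of finite rank in degrees up to $k$. Fix $j\le k$ and a simple $P$-module $M$. The group $N_i$ is normal in $P$ and acts only on the $i$th factor of a tensor product. So, by \eqref{eq:invisible}, a factor $F^i$ may be exchanged for $\bar F^i$ inside $\Hom_P(-,M)$. Together with (H1) and (H2), this gives
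\[
H^j(P,M)=H^j\Hom_P(\bar F^1\otimes\dots\otimes\bar F^n,M).
\]

The sequences of Proposition \ref{prop:key} induce a finite filtration of $\bar F^1\otimes\dots\otimes\bar F^n$, split in each degree. Its quotients are the tensor products whose $i$th factor is $C^i$, $Z^i$ or $E^i$. Those with a factor $Z^i$ are contractible, and the others are the complexes $C^J\otimes E^{J'}$. Since $C^J$ vanishes in degrees below $|J|$, (H4) gives
\begin{equation}\label{eq:filtration}
\ell\bigl(H^j(P,M)\bigr)\le\sum_{|J|\le j}\ \sum_{a=|J|}^{j}\ell\bigl(H^{j-a}\Hom_P(C^J_a\otimes E^{J'},M)\bigr).
\end{equation}

Consider one summand. As $|J|\le a\le k$, the subgroup $P_J$ is open in $G_J$, and $F^J_a$ is free over it of some finite rank $r_{J,a}$. Write $P_J=P/L$, where $L=P\cap G_{J'}$. The module $C^J_a$ is a direct summand of $\bar F^J_a$, so $\Hom_P(C^J_a\otimes E^{J'},M)$ is a direct summand of the complex
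\[
\Hom_P(F^J_a\otimes E^{J'},M)=\Hom_{P_J}\bigl(F^J_a,\Hom_L(E^{J'},M)\bigr)\cong\Hom_L(E^{J'},M)^{r_{J,a}}.
\]
The group $L$ contains $N_{J'}=\prod_{i\in J'}N_i$, and acts on $E^{J'}$ through
\[
H_J=L/N_{J'}\le\prod_{i\in J'}Q_i.
\]
By (H1) and (H2), $E^{J'}$ is a free resolution of $R$ over $H_J$. Hence $\Hom_L(E^{J'},M)$ computes $H^\bullet(H_J,M^{N_{J'}})$, and by \eqref{eq:tau} our summand is at most $r_{J,a}\,\tau_{j-a}(H_J)\,\ell(M)$.

None of these constants depends on $M$, so \eqref{eq:filtration} yields
\[
\tau_j(P)\le\sum_{|J|\le j}\ \sum_{a=|J|}^{j}r_{J,a}\,\tau_{j-a}(H_J).
\]
The right-hand side is finite because each $H_J$ is $\FP_\infty$. By Theorem \ref{thm:criterion}, $P$ is $\FP_k$.
\end{proof}

\end{document}
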